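# A short proof of Witte's theorem on non-commutative $L$-functions over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte proved that the zeta functions of the non-commutative main conjecture can be chosen compatibly in exactly one way, and that they extend uniquely to all perfect complexes of adic sheaves smooth at infinity. We give a short proof under the same hypotheses. A calculation in free pro-$p$ groups replaces Oliver's computation of $SK_1$, and the $L$-function of an arbitrary complex is given by one product formula.

## 1. Previous results and what is new

Let $p$ be an odd prime and $F$ a totally real number field. Assuming $\mu=0$, Ritter–Weiss [RW1] and Kakde [Ka] proved the non-commutative main conjecture over $F$. It determines the zeta function only up to an $SK_1$-group; see [RW2] for recent work on uniqueness for a single extension. Witte [W] removed the ambiguity by varying the extension, and then extended the zeta functions to arbitrary coefficients.

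His is the only proof I know. Its key step follows Fukaya–Kato [FK, Prop. 2.3.7]. It kills $SK_1$ in a large extension by combining a theorem of Tate with Oliver's homological description of $SK_1(\mathbb Z_p[G])$ for all finite groups $G$, one of the main results of the book [Ol].

The theorems below are Witte's, and we keep the idea that $SK_1$ dies in the limit. There are two simplifications.

1. **Oliver's theorem is not used.** We prove the required vanishing directly (§3). For a free pro-$p$ group, the integral logarithm is bijective on the square of the augmentation ideal, essentially because $(g^{p^k}-1)/p^k\to\log g$. The bar complex transfers this to every pro-$p$ group with $H_2=0$.
2. **Existence needs no auxiliary extensions and no independence-of-choice checks.** The zeta functions exist by compactness (§4). The general $L$-function is the product (4) in §5, whose factors are visibly additive and functorial.

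Like Witte, we take as inputs the main conjecture, Tate's theorem, and the published formalism needed to state the result. No result proved in [W] is used.

## 2. Statement

### Notation

As in [W], we assume $\mu=0$: for every totally real number field $K$, the Galois group of the maximal abelian $p$-extension of $K_{\rm cyc}$ unramified outside $p$ is finitely generated over $\mathbb Z_p$.

Put $X=\operatorname{Spec}\mathcal O_F[1/p]$ and $\Gamma=\operatorname{Gal}(F_{\rm cyc}/F)$. Let $\mathcal G$ be the Galois group of the maximal totally real extension of $F$.

A *level* $(U,G)$ consists of a dense open $U\subset X$ and a group $G=\operatorname{Gal}(F_\infty/F)$. Here $F_\infty\supset F_{\rm cyc}$ is totally real and unramified over $U$, and $H=\operatorname{Gal}(F_\infty/F_{\rm cyc})$ has an open, topologically finitely generated pro-$p$ subgroup. Write $(U',G')\ge(U,G)$ if $U'\subset U$ and $F'_\infty\supset F_\infty$. Call $G$, or the level, *small* if $H$ is finite. The small levels form a directed set.

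A $\mathbb Z_p$-algebra $\Lambda$ is *adic* if $\Lambda=\varprojlim\Lambda/\mathrm{Jac}(\Lambda)^n$ and these quotients are finite. Let $D(U,\Lambda)$ be the category of perfect complexes of $\Lambda$-adic sheaves on $U$ that are smooth at infinity. Its objects are compatible systems $\mathcal F=(\mathcal F_I)$ of DG-flat complexes, indexed by the open ideals $I$, such that:

* $\mathcal F_I$ is quasi-isomorphic to a bounded complex of flat constructible $\Lambda/I$-sheaves;
* its generic stalk is quasi-isomorphic to a bounded complex of representations of $\mathcal G$ on finitely generated projective $\Lambda/I$-modules.

Put $\mathcal F_G=\Lambda[[G]]\otimes_\Lambda\mathcal F$, where a Galois element $\sigma$ acts on $\Lambda[[G]]$ by right multiplication by $\sigma^{-1}$. There are two kinds of change of rings.

* A *projection* $\pi$ is induced by $G'\to G$. It sends $\mathcal F_{G'}$ to $\mathcal F_G$.
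* Let $Q$ be a complex of $\Lambda'$-$\Lambda[[G]]$-bimodules, strictly perfect over an adic $\Lambda'$. The *twist* $\Psi_Q$ is the tensor product with $\Lambda'[[G]]\otimes_{\Lambda'}Q$, on which $G$ acts diagonally from the right. It sends $\mathcal F_G$ to $(Q\otimes\mathcal F)_G$, where $Q\otimes\mathcal F:=Q\otimes_{\Lambda[[G]]}\mathcal F_G$.

We make a representation $V$ of $G$ a right module through $g\mapsto g^{-1}$, so that $V\otimes\mathbb Z_p$ is its sheaf. Put $\Phi_V=\pi\Psi_V$, with $\pi$ the projection to $\Gamma$.

### The standard formalism

**(K1)** For an adic ring $A$, the group $K_1(A)=\varprojlim K_1(A/I)$ is a profinite quotient of $A^\times$. Changes of rings act continuously [FK, §1.5].

**(K2)** Call a perfect $\Lambda[[G]]$-complex *torsion* if it is perfect over $\Lambda[[H]]$. Projections and twists preserve torsion complexes. Let $N$ be an open pro-$p$ subgroup of $H$, normal in $G$. A complex is torsion exactly when its reduction to $(\Lambda/\mathrm{Jac}\,\Lambda)[[G/N]]$ has finite cohomology [W14, Props. 4.6–4.8].

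**(K3)** Localising at the torsion complexes gives an exact sequence
$$0\to K_1(\Lambda[[G]])\to K_1(\Lambda[[G]]_S)\xrightarrow{\ \partial\ }K_0(\Lambda[[G]],S)\to0 .$$
The middle group is generated by classes $[f]$ of endomorphisms with torsion cone, and $\partial[f]=-[\operatorname{Cone}f]$. A generator of $\Gamma$ determines a section $s$ of $\partial$ that commutes with projections and twists [W13, §§2–3, especially Prop. 2.14]. This section goes back to Burns and Schneider–Venjakob. Write $r(a)=a\cdot s(\partial a)^{-1}$ for the corresponding retraction.

**(K4)** On open subschemes of $X$, the usual functors of étale cohomology preserve perfect complexes and commute with changes of rings. Godement resolutions provide exact models for them. See [FK, §1.6] and [W08].

By (K1) and (K3), each fibre of $\partial$ is a compact torsor under $K_1(\Lambda[[G]])$. Hence:

**(R)** A fibre of $\partial$ is the inverse limit of the corresponding fibres for the finite quotients of $\Lambda$ and the small quotients of $G$.

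### The theorems

Call an assignment from data $(U,G,\Lambda,\mathcal F)$ to one of the groups in (K3) *natural* if it is invariant under quasi-isomorphisms, is multiplicative on short exact sequences, and commutes with projections and twists. Put
$$\chi(U,G,\mathcal F)=-[R\Gamma_c(U,\mathcal F_G(1))],\qquad E_x(G,\mathcal F)=[\,1-\mathrm{Fr}_x\mid\mathcal F_G(1)_{\bar x}\,]^{-1}.$$
Here $x\in U$ is a closed point and $\mathrm{Fr}_x$ is the geometric Frobenius. Lemma 5 shows that these classes are defined.

Write the cyclotomic character as $\omega\epsilon$, with $\omega$ the Teichmüller character. Let $\rho$ be an Artin representation of $G$ over a $p$-adic ring of integers $\mathcal O$. Its $p$-adic $L$-function $L_p(U,\rho)\in\operatorname{Frac}\mathcal O[[\Gamma]]$ is characterised by having value $L_U(\rho\omega^n,1-n)$ at $\epsilon^n$ for all $n\ge2$ [Gr]. Here $L_U$ is the Artin $L$-function with the Euler factors at the points of $U$.

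**Theorem A.** *There is a unique family $\zeta(U,G)\in K_1(\mathbb Z_p[[G]]_S)$, indexed by all levels, such that:*

* **(A1)** $\partial\zeta(U,G)=\chi(U,G,\mathbb Z_p)$;
* **(A2)** $\Phi_\rho\zeta(U,G)=L_p(U,\rho)$ *for all Artin representations $\rho$ of $G$;*
* **(A3)** $\zeta(U,G)=\pi\zeta(U',G')\prod_{x\in U-U'}E_x(G,\mathbb Z_p)$ *whenever* $(U',G')\ge(U,G)$.

**Theorem B.** *There is a unique natural assignment $\mathcal L(U,G,\mathcal F)\in K_1(\Lambda[[G]]_S)$, defined for all levels, all adic $\Lambda$ and all $\mathcal F\in D(U,\Lambda)$, such that:*

* **(B1)** $\partial\mathcal L(U,G,\mathcal F)=\chi(U,G,\mathcal F)$;
* **(B2)** $\mathcal L(U,G,\mathcal F)=\mathcal L(U',G,\mathcal F)\prod_{x\in U-U'}E_x(G,\mathcal F)$ *for dense open* $U'\subset U$;
* **(B3)** $\mathcal L(U,G,\mathbb Z_p)=\zeta(U,G)$.

Theorem A is [W, Cor. 14.3]. Witte's global and local "modification factors" are $r(\mathcal L)$ and $r(E_x)$. The mutually inverse substitutions $\mathcal M=r(\mathcal L)$ and $\mathcal L=\mathcal M\,s(\chi)$ turn Theorems A and B into [W, Thms. 14.2 and 14.4]. The further rules collected in [W, Cor. 14.9] are derived in §6.

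The two arithmetic inputs are as follows.

**Main conjecture** ([Ka, Thm. 2.11], [RW1]). At each small level, $R\Gamma_c(U,(\mathbb Z_p)_G(1))$ is torsion, and some element satisfies (A1) and (A2).

**Tate's theorem** ([Se2, §6]). For every number field $K$, one has $H^2(\operatorname{Gal}(\bar K/K),\mathbb Q_p/\mathbb Z_p)=0$.

## 3. $SK_1$ vanishes in the limit

For a $\mathbb Z_p$-order $A$, let $SK_1(A)$ be the kernel of $K_1(A)\to K_1(A\otimes\bar{\mathbb Q}_p)$. For a group ring this is the common kernel of the maps $\det\rho$.

**Theorem 1.** $\varprojlim SK_1(\mathbb Z_p[\bar G])=0$, *where $\bar G$ runs over the finite quotients of $\mathcal G$.*

We use only one property of $\mathcal G$. If $\mathcal V\subset\mathcal G$ is open, with maximal pro-$p$ quotient $\mathcal V(p)$, then
$$H_2(\mathcal V(p),\mathbb Z_p)=0.\tag{1}$$
Indeed, let $K$ be the fixed field of $\mathcal V$. Since $p$ is odd, $\mathcal V(p)$ is also the maximal pro-$p$ quotient of $\operatorname{Gal}(\bar K/K)$. Inflation from a maximal pro-$p$ quotient is injective on $H^2(-,\mathbb Q_p/\mathbb Z_p)$. So (1) follows from Tate's theorem by Pontryagin duality.

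### 3.1 The integral logarithm

We recall the construction of Oliver and Taylor [Ol, Ch. 6]. Let $O$ be the ring of integers of a finite unramified extension of $\mathbb Q_p$, with Frobenius $\varphi$. Let $P$ be a finite $p$-group, $R=O[P]$, and $I$ the augmentation ideal. Let
$$K^n(P)\subset K_1(R),\qquad T^n(P)\subset T(P):=R/[R,R]$$
be the images of $1+I^n$ and $I^n$. The $O$-module $T(P)$ is free on the conjugacy classes.

We have $\operatorname{tr}\rho(\log u)=\log\det\rho(u)$, and characters separate the elements of $T(P)\otimes\mathbb Q$. So $\log\colon K^1(P)\to T(P)\otimes\mathbb Q$ is a homomorphism that kills $K^1\cap SK_1$.

Put $\psi(\sum a_gg)=\sum\varphi(a_g)g^p$ and $\lambda=(1-\psi/p)\log$. Then
$$\lambda(1-x)=-\sum_{p\nmid k}\frac{x^k}{k}-\sum_{k\ge1}\frac{x^{pk}-\psi(x^k)}{pk}.\tag{2}$$

Every term of (2) lies in $T(P)$. To see this, expand $(\sum a_gg)^{pk}$ and group the index sequences into rotation orbits. An orbit of size $d$ contributes $d(ag)^{pk/d}$, where $ag$ is the product over one period. If $d\nmid k$, then $d\in pk\mathbb Z_p$. If $k=dj$, subtracting the matching orbit in $\psi(x^k)$ leaves $d(a^{pj}-\varphi(a)^j)g^{pj}$. This is divisible by $pk$, since $a^p\equiv\varphi(a)\bmod p$.

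Thus $\lambda\colon K^1(P)\to T(P)$ is a continuous homomorphism, functorial in $P$ and compatible with automorphisms of $O$. Taking inverse limits extends all these definitions, and (2), to pro-$p$ groups, with $R=O[[P]]$.

### 3.2 Free groups and the bar complex

**Proposition 2.**

(a) *If $P$ is a finitely generated free pro-$p$ group, then $\lambda\colon K^2(P)\to T^2(P)$ is bijective.*

(b) *For finite $p$-groups $P$ there is a functorial exact sequence*
$$H_2(P,O)\to K^2(P)\xrightarrow{\ \lambda\ }T^2(P)\to0.$$

In substance (b) is due to Oliver. I have not seen the following proof elsewhere.

*Proof.* Put $b(g,h)=(g-1)(h-1)$. The elements $a\,b(g,h)$ with $a\in O$ generate $T^2$ topologically.

(a) By Magnus's theorem, $R=O\langle\langle X_1,\dots,X_m\rangle\rangle$ with $I=(X_1,\dots,X_m)$. So $T$ is a product of copies of $O$ indexed by cyclic words, and $T^n$ is the part of length at least $n$. In particular $T/T^n$ is torsion-free.

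The map $\psi$ preserves $I^n$. Indeed, up to $\varphi$, it is the augmented ring homomorphism $R\to R^{\hat\otimes p}$, $g\mapsto g^{\otimes p}$, followed by multiplication. Hence (2) shows that $\lambda(K^n)\subset T^n$, that $\psi/p$ preserves the lattice $T^n/T^{n+1}$, and that
$$\lambda(1+x)\equiv(1-\psi/p)x \pmod{T^{n+1}}\qquad(x\in I^n).$$

Let $y\in I^i$ and $z\in I^j$, with $i,j\ge1$ and $i+j=n$. The commutator of $1+y$ and $1+z$ is $1+yz-zy$ modulo $I^{n+1}$. So $x\mapsto1+x$ induces the first map in
$$T^n/T^{n+1}\twoheadrightarrow K^n/K^{n+1}\xrightarrow{\ \lambda\ }T^n/T^{n+1}.$$
The composite is $1-\psi/p$. Both filtrations are complete, so it suffices to show that $\psi/p$ is topologically nilpotent on $T^n/T^{n+1}$ for $n\ge2$.

Work in the finite-dimensional space $(T/T^{n+1})\otimes\mathbb Q$. With $N=p^k$, the binomial expansion gives $(g^N-1)/N\to\log g$ as $k\to\infty$. Therefore
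$$(\psi/p)^k\,b(g,h)=\frac{(gh)^N-g^N-h^N+1}{N}\longrightarrow\log gh-\log g-\log h .$$
The limit is zero, since by Baker–Campbell–Hausdorff it is a sum of commutators. Thus $(\psi/p)^k\to0$ on all of $(T^2/T^{n+1})\otimes\mathbb Q$. This proves (a).

(b) In the free pro-$p$ group on $y,z$, let $w_a=\lambda^{-1}(a\,b(y,z))$. It is additive and continuous in $a\in O$. For elements $g,h$ of any pro-$p$ group, substitution gives $w_a(g,h)\in K^2$ with $\lambda w_a(g,h)=a\,b(g,h)$. We have
$$w_a(g,1)=1,\qquad w_a(g,h)=w_a(h,g),\qquad w_a(g,h)\,w_a(gh,k)=w_a(h,k)\,w_a(g,hk).$$
Indeed, it suffices to check these in a free group, where by (a) they follow from the same identities for $b$ in $T$.

Let $(C_\bullet,d)$ be the normalised bar complex of $P$ over $O$. The identities show that $a[g|h]\mapsto w_a(g,h)$ defines a continuous homomorphism
$$\theta\colon C_2/dC_3\to K^2(P).$$
Present $P$ as a quotient of a free group. By (a), $K^2$ of that group is topologically generated by the $w_a(g,h)$. So $\theta$ is onto, and $\lambda(K^2(P))=T^2(P)$.

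Identify $C_1$ with $I$ by $[g]\mapsto g-1$. Then $d[g|h]=-b(g,h)$, so $\lambda\theta(c)$ is the class of $-dc$. If this class vanishes, $dc$ is an $O$-combination of elements
$$gh-hg=d([h|g]-[g|h]).$$
By the symmetry of $w_a$, we can subtract the corresponding chains from $c$ without changing $\theta(c)$. This makes $c$ a cycle. Hence $\ker\lambda=\theta(H_2(P,O))$. ∎

### 3.3 From $p$-groups to all groups

What remains is the classical reduction through crossed products, as in [Ol, Chs. 11–12].

**Lemma 3.** *Let a pro-$p$ group $\mathcal P$ act continuously on the ring $O$, with kernel $\mathcal P_0$. Suppose $H_2(\mathcal P_0,\mathbb Z_p)=0$. Then $\varprojlim SK_1(O\rtimes P)=0$, where $P$ runs over the finite quotients of $\mathcal P$ through which the action factors.*

*Proof.* Inverse limits of compact groups are exact. So Proposition 2(b) gives
$$\lambda\colon K^2(\mathcal P_0)\xrightarrow{\ \sim\ }T^2(\mathcal P_0).\tag{3}$$
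Let $P_0$ be the image of $\mathcal P_0$ in $P$. An element of $\varprojlim SK_1(O[P_0])$ is trivial in each $O[P_0^{\rm ab}]^\times$, so it lies in $K^2(\mathcal P_0)$. It is killed by $\lambda$, hence is trivial. This settles the case of trivial action.

In general, let $\Delta=\mathcal P/\mathcal P_0$, a cyclic group with generator $t$. Both $K^2(\mathcal P_0)$, by (3), and $K^1/K^2=I/I^2$ are $O$-modules with semilinear $\Delta$-action. Since $O$ is unramified, they are cohomologically trivial. Hence so is $K^1(\mathcal P_0)$.

Next we show that $SK_1(A)$, for $A=O\rtimes P$, lies in the image of $K^1(P_0)$. Let $I\subset O[P_0]$ be the augmentation ideal and $J=IA$. The quotient $A/J=O\rtimes\Delta$ is a matrix ring over $O^\Delta$ and has trivial $SK_1$. So every element of $SK_1(A)$ is represented in $1+J$.

Now $J^n=\bigoplus I^ng$, where $g$ runs over coset representatives of $P_0$. For $g\notin P_0$, choose a root of unity $\xi\in O$ such that $u=\xi/g(\xi)-1$ is a unit. For $y\in I^ng$, the commutator of $\xi$ and $1+u^{-1}y$ is $1+y$ modulo $J^{n+1}$. So, up to commutators, $1+J^n\subset(1+I^n)(1+J^{n+1})$. Iteration and compactness prove the claim.

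By compactness again, any $\delta\in\varprojlim SK_1(O\rtimes P)$ is the image of some $e\in K^1(\mathcal P_0)$. Restricting scalars to the rings $O[P_0]$ sends $\delta$ to the norm $N_\Delta e$. This norm is trivial by the first paragraph. Cohomological triviality gives $e=t(e')/e'$. But $t$ acts by an inner automorphism of $O\rtimes P$, so $\delta=1$. ∎

*Proof of Theorem 1.* Let $\delta$ lie in the limit, and fix $\bar G$.

First, $SK_1(\mathbb Z_p[\bar G])$ is a pro-$p$ group. Every $\bar{\mathbb F}_p$-representation is virtually a reduction from characteristic zero [Se1, §16.1]. Hence $SK_1$ dies in $K_1(\mathbb Z_p[\bar G]/\mathrm{Jac})$, and so comes from $1+\mathrm{Jac}$.

Consider the subgroups $Y=Z\rtimes P$ of $\bar G$ with $Z$ cyclic of order prime to $p$ and $P$ a $p$-group. By the Witt–Berman theorem [Se1, §12.6], some integer $m$ prime to $p$ equals $\sum_Y\operatorname{ind}a_Y$ in the Grothendieck ring of $\mathbb Q_p[\bar G]$-modules. By Swan's theorem [Sw], this is also the Grothendieck ring of $\mathbb Z_p[\bar G]$-lattices, which acts on $K_1$ by tensor product. Frobenius reciprocity gives
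$$\delta_{\bar G}^{\,m}=\prod_Y\operatorname{ind}(a_Y\cdot\operatorname{res}_Y\delta_{\bar G}).$$
So it suffices to show that $\operatorname{res}_Y\delta_{\bar G}=1$.

Let $\mathcal V\subset\mathcal G$ be the preimage of $Y$, and put $\mathcal P=\mathcal V(p)$. The kernel of $\mathcal V\to\mathcal P$ maps onto $Z$, so $Z\rtimes\mathcal P$ is a quotient of $\mathcal V$. Restricting $\delta$ to $\mathcal V$ therefore lifts $\operatorname{res}_Y\delta_{\bar G}$ to $\varprojlim SK_1(\mathbb Z_p[Z\rtimes P'])$, where $P'$ runs over the finite quotients of $\mathcal P$ above $P$.

Write $\mathbb Z_p[Z]=\prod O_i$, with each $O_i$ unramified. Compatibly in $P'$, the ring $\mathbb Z_p[Z\rtimes P']$ is a product of matrix rings over the $O_i\rtimes P'_i$. There is one factor for each orbit of indices, and $P'_i$ is the stabiliser of $i$. Every open subgroup of $\mathcal P$ is the maximal pro-$p$ quotient of its preimage in $\mathcal V$, so it has $H_2=0$ by (1). By Lemma 3, the limit vanishes. ∎

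## 4. Proof of Theorem A

**Lemma 4.** *Let $(U,G)$ be a level, $\Lambda$ finite and $\mathcal F\in D(U,\Lambda)$. At some level $(U',G')\ge(U,G)$, which is small if $G$ is, we have $\mathcal F|_{U'}\simeq V\otimes\mathbb Z_p$. Here $V$ is a bounded complex of representations of $G'$ on finitely generated projective $\Lambda$-modules.*

*Proof.* Let $V$ represent the generic stalk. Adjoin to $F_\infty$ a finite totally real Galois extension of $F$ that trivialises $V$. By constructibility, the generic quasi-isomorphism spreads to a dense open set. ∎

**Lemma 5.** *The classes $E_x$ and $\chi$ are defined and natural, and*
$$\chi(U,G,\mathcal F)=\chi(U',G,\mathcal F)+\sum_{x\in U-U'}\partial E_x(G,\mathcal F).$$

*Proof.* We first show that the cone of $1-\mathrm{Fr}_x$ is torsion. By (K2) and dévissage, assume that $\Lambda$ is finite, $G$ is small and $\mathcal F$ is a single flat sheaf. The stalk is then $\Lambda[[G]]\otimes_\Lambda M$ with $M$ finite.

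The group $G$ has a central open subgroup isomorphic to $\mathbb Z_p$, and $\mathrm{Fr}_x$ has infinite order in $\Gamma$. So some power of $\mathrm{Fr}_x$ acts as an element $g\ne1$ of that subgroup. The kernel and cokernel of $1-\mathrm{Fr}_x$ are thus finitely generated over the finite ring $\Lambda[[G]]/(1-g)$, as required.

This cone is $R\Gamma(x,\mathcal F_G(1))[1]$. By excision, whether $R\Gamma_c(U,\mathcal F_G(1))$ is torsion is therefore unaffected by shrinking $U$. Then (K2) and Lemma 4 reduce the question to $\mathcal F=\mathbb Z_p$ at a small level, where it is part of the main conjecture. Excision also gives the displayed formula, and (K4) gives naturality. ∎

*Proof of Theorem A.* At a small level, let $\mathcal Z(U,G)$ be the set of elements satisfying (A1) and (A2). It is closed in a fibre of $\partial$, hence compact. It is non-empty by the main conjecture.

The value of $\Phi_\rho E_x(G,\mathbb Z_p)$ at $\epsilon^n$ is the Euler factor of $L_U(\rho\omega^n,1-n)$ at $x$. Together with Lemma 5, this shows that the formula in (A3) defines continuous transition maps $\mathcal Z(U',G')\to\mathcal Z(U,G)$. By compactness, $\varprojlim\mathcal Z(U,G)$ is non-empty.

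The quotient of two of its points is a family $\delta_G\in K_1(\mathbb Z_p[[G]])$ that is independent of $U$, compatible in $G$, and killed by every $\Phi_\rho$. Composing $\Phi_\rho$ with the augmentation gives the determinant of the dual of $\rho$. So the images of $\delta$ in the groups $K_1(\mathbb Z_p[\bar G])$ form an element of $\varprojlim SK_1(\mathbb Z_p[\bar G])$. By Theorem 1 and (K1), $\delta=1$.

Thus there is exactly one family on the small levels, and likewise on any cofinal set of them. By (R), it extends uniquely to all levels subject to (A1) and (A3). Property (A2) persists because every Artin representation factors through a small quotient. ∎

## 5. Proof of Theorem B

**Uniqueness** (as in [W]). Reduction modulo an open ideal is a twist. So by (B1) and (R) we may take $\Lambda$ finite. Lemma 4 then forces
$$\mathcal L(U,G,\mathcal F)=\pi\Psi_V\zeta(U',G')\prod_{x\in U-U'}E_x(G,\mathcal F).$$

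**Existence.** Let $\Omega=\mathbb Z_p[[\operatorname{Gal}(\bar F/F)]]$. Modulo any open ideal of $\Lambda[[G]]$, the generic stalk of $\mathcal F_G$ is a perfect complex with a discrete Galois action. A unit $v\in\Omega^\times$ acts on it as an automorphism. By (K1), these automorphisms define a class
$$\langle v,\mathcal F_G\rangle\in K_1(\Lambda[[G]]).$$
This class is natural, since $v$ commutes with all Galois-equivariant maps and with changes of rings. It is unchanged when $U$ shrinks.

For $\mathcal F=\mathbb Z_p$, it is the class of the image of $v$ in $\mathbb Z_p[[G]]$ under $\sigma\mapsto\sigma^{-1}$. Units lift along surjections of profinite rings. So $v\mapsto\langle v,(\mathbb Z_p)_G\rangle$ is a continuous surjection onto $K_1(\mathbb Z_p[[G]])$. By compactness, any compatible family of elements of these groups, over a directed set of small $G$, comes from a single $v$.

We use this twice. First, for each closed point $x\in X$, choose $v_x\in\Omega^\times$ with
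$$\langle v_x,(\mathbb Z_p)_G\rangle=r(E_x(G,\mathbb Z_p))\qquad\text{for all small $G$ unramified at }x.$$
Second, choose $v\in\Omega^\times$ with
$$\langle v,(\mathbb Z_p)_G\rangle=r(\zeta(U,G))\prod_{x\in X-U}\langle v_x,(\mathbb Z_p)_G\rangle\qquad\text{at all small levels.}$$
This is possible because, by (A3), the right side is independent of $U$ and compatible in $G$. By (K1), both identities then hold without the word "small".

Now put $E_x(G,\mathcal F)=1$ for $x\notin U$, and define
$$\boxed{\ \mathcal L(U,G,\mathcal F)=s(\chi(U,G,\mathcal F))\cdot\langle v,\mathcal F_G\rangle\cdot\prod_{x\in X}\frac{r(E_x(G,\mathcal F))}{\langle v_x,\mathcal F_G\rangle}\ }\tag{4}$$
where $x$ runs over the closed points.

The product converges in the profinite group $K_1(\Lambda[[G]])$. To check this, take $\Lambda$ finite and apply Lemma 4. For $x\in U'$, the factor at $x$ is the image under $\pi\Psi_V$ of the corresponding factor for $(G',\mathbb Z_p)$. That factor is $1$ by the choice of $v_x$.

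Every factor of (4) is natural, so $\mathcal L$ is natural. Only the first factor has a boundary, which gives (B1). By Lemma 5, removing $x$ from $U$ divides (4) by $s(\partial E_x)\,r(E_x)=E_x$, which gives (B2). For $\mathcal F=\mathbb Z_p$, the choices of $v_x$ and $v$ reduce (4) to $s(\partial\zeta)\,r(\zeta)=\zeta$, which gives (B3). ∎

## 6. The remaining transformation rules

### Change of base field

Let $F_1\subset F_\infty$ be finite over $F$. Let $f\colon U_1\to U$ be the corresponding covering, and put $G_1=\operatorname{Gal}(F_\infty/F_1)$. Restriction and induction between $G_1$ and $G$ preserve torsion complexes, by the criterion in (K2).

**Corollary 6.** *For $\mathcal F\in D(U,\Lambda)$ and $\mathcal E\in D(U_1,\Lambda)$,*
$$\operatorname{res}\mathcal L(U,G,\mathcal F)=\mathcal L(U_1,G_1,f^*\mathcal F),\qquad\operatorname{ind}\mathcal L(U_1,G_1,\mathcal E)=\mathcal L(U,G,f_*\mathcal E).$$

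*Proof.* The projection formula gives
$$\operatorname{res}\mathcal F_G=f_*((f^*\mathcal F)_{G_1}),\qquad \operatorname{ind}f_*(\mathcal E_{G_1})=(f_*\mathcal E)_G.$$
So both identities hold for $\chi$. They also hold for $E_x$ and $\prod_{y\mid x}E_y$. Indeed, $\mathrm{Fr}_x$ cyclically permutes the geometric points over $y$, and block row reduction turns $1-\mathrm{Fr}_x$ on that part of the stalk into $1-\mathrm{Fr}_y$.

For a complex $V$ of representations of $G_1$, the bimodule isomorphism $(a\otimes w)\otimes g\mapsto ag\otimes(w\otimes g)$ gives
$$\operatorname{ind}\circ\Psi_V\circ\operatorname{res}=\Psi_{\operatorname{Ind}V}.\tag{5}$$
Since $L_p(U,\operatorname{Ind}\rho)=L_p(U_1,\rho)$, the elements $\operatorname{res}\zeta(U,G)$ therefore satisfy (A1)–(A3) over $F_1$. They are defined on a cofinal set of small levels, so they equal $\zeta(U_1,G_1)$ by §4.

By (R), (B2) and Lemma 4, it remains to treat $\mathcal F$ or $\mathcal E$ of the form $V\otimes\mathbb Z_p$ at a small level. The first identity follows because restriction commutes with twists. The second follows from (5). ∎

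### Ramified Euler factors

Let $k\colon U\to W$ be an open immersion with $W\subset X$ open. The group $G$ may ramify over $W-U$. Define
$$\mathcal L(W,G,Rk_*\mathcal F)=\mathcal L(U,G,\mathcal F)\prod_{x\in W-U}[\,1-\mathrm{Fr}_x\mid(Rk_*\mathcal F_G(1))_{\bar x}\,]^{-1}.$$

For a sheaf with generic stalk $N$, the stalk of $Rk_*$ at $x\in W-U$ has cohomology $N^{I_x}$ in degree $0$ and $N_{I_x}(-1)$ in degree $1$. Here $I_x$ is the inertia group. So the argument of Lemma 5 applies and shows that the new factors are defined and natural.

By excision, the boundary of this element is $-[R\Gamma_c(W,Rk_*\mathcal F_G(1))]$. Corollary 6 persists because $Rk_*$ commutes with finite push-forward. For $G=\Gamma$ and the sheaf of an Artin representation $\rho$ of $\mathcal G$, the new factor at $x$ has value
$$\frac{\det(1-q_x^{\,n}\,\mathrm{Fr}_x\mid(\rho\omega^n)^{I_x})}{\det(1-q_x^{\,n-1}\,\mathrm{Fr}_x\mid(\rho\omega^n)^{I_x})}$$
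at $\epsilon^n$, where $q_x$ is the order of the residue field. This gives Witte's interpolation of the $(W-U)$-modified Artin $L$-values.

### Dual $L$-functions

For a perfect $\Lambda^{\rm op}[[G]]$-complex $C$, let $C^\circledast$ be its linear dual, made a $\Lambda[[G]]$-complex through $g\mapsto g^{-1}$. This duality preserves torsion complexes. Indeed, by (K2) we may take $\Lambda$ finite and $G$ small. Torsion then means acyclic after inverting a central element $1-g$ as in Lemma 5, and this condition is self-dual.

The duality induces isomorphisms on the groups in (K3), with $[C]\mapsto[C^\circledast]$ and $[f]\mapsto[f^\circledast]^{-1}$. They commute with $\partial$, as one sees on the generators $[f]$. They also commute with projections and restriction, and they exchange the twists by $V$ and by its dual.

Put
$$\chi^\circledast=[R\Gamma(W,k_!\mathcal F_G)],\qquad E_x^\circledast=[\,1-\mathrm{Fr}_x^{-1}\mid(Ri_x^!k_!\mathcal F_G)_{\bar x}\,].$$
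The triangle $Ri^!\to i^*\to i^*Rj_*j^*$, with $j$ the complement of $x$, shows that $E_x^\circledast$ is defined. For a lisse sheaf $\mathcal F$ with dual $\mathcal F^*$, Artin–Verdier and local duality [Mi, Ch. II] give
$$R\Gamma(U,\mathcal F_G)\simeq R\Gamma_c(U,(\mathcal F^*)_G(1))^\circledast[-3],\qquad Ri_x^!k_!\mathcal F_G\simeq(i_x^*Rk_*(\mathcal F^*)_G(1))^\circledast[-2].$$
So $\circledast$ carries $\chi$ and $E_x$ for $\mathcal F^*$ to $\chi^\circledast$ and $E_x^\circledast$ for $\mathcal F$. Using the localisation triangle in place of excision, Lemma 5 now holds for $\chi^\circledast$ and $E_x^\circledast$. The elements $\zeta(U,G)^\circledast$ satisfy the corresponding (A1) and (A3).

These are the only properties of $\chi$, $E_x$ and $\zeta$ used in §5. Hence §5 yields a unique natural $\mathcal L^\circledast$ with boundary $\chi^\circledast$, Euler factors $E_x^\circledast$ and $\mathcal L^\circledast(U,G,\mathbb Z_p)=\zeta(U,G)^\circledast$. Extend it to $W$ by multiplying by the $E_x^\circledast$ for $x\in W-U$. Since $\circledast$ commutes with restriction, the proof of Corollary 6 applies to it. Finally,
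$$\mathcal L^\circledast(W,G,k_!\mathcal F)=\mathcal L(W,G,Rk_*\mathcal F^*)^\circledast\qquad\text{for lisse }\mathcal F,$$
because (R) and Lemma 4 reduce this to $\mathcal F=\mathbb Z_p$. This identity also gives the interpolation formula for $\mathcal L^\circledast$.
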